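\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}

\begin{document}

\title{Granular DeGroot Dynamics -- Robust Naive Learning in Every Network of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents in a social network receive independent noisy signals of a state of the world. Each of them repeatedly adopts the average opinion of her neighbors, rounded to a multiple of $\frac1m$. Amir, Arieli, Ashkenazi-Golan and Peretz \cite{AAAP} proved that this rule yields approximate learning despite adversarial agents, provided that balls in the network grow more slowly than every stretched exponential. We remove the growth assumption: robust learning holds in all large networks of bounded degree, including trees and expanders. Any $k$ adversaries mislead $O(mk)$ agents, and every other agent errs by more than $\delta$ with probability at most $m^C\exp(-c\delta^{5/2}\sqrt m)$. The orders $mk$ and $\delta^{5/2}\sqrt m$ are both optimal. Learning also survives a positive density of randomly placed adversaries, and it holds under asynchronous updating.
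\end{abstract}

\section{Introduction}

People who form opinions by talking to their peers rarely know the network that connects them, and they cannot be expected to reason about it in a Bayesian way. The rule of DeGroot \cite{DeGroot} asks much less of them: take the average of what your neighbors think. Golub and Jackson \cite{GJ} showed that this suffices for a large society with no dominant member to find the truth. The conclusion requires everyone to comply, however. In a finite connected network, one agent who never changes her mind eventually converts all the others.

Amir, Arieli, Ashkenazi-Golan and Peretz \cite{AAAP} found that rounding repairs this defect. In their \emph{$\frac1m$-DeGroot dynamics} each average is rounded to the nearest multiple of $\frac1m$. They proved that for large $m$, all but finitely many agents are likely to end up near the truth, even when finitely many agents are adversarial. Their theorem has two hypotheses on the network. The degrees must be bounded, and for every $a>0$ balls of large radius $r$ must contain fewer than $\exp(r^a)$ agents. The second hypothesis excludes regular trees, expanders and small world networks. Whether learning holds in such networks, and whether it holds when agents update at independent random times, are among the open questions of \cite{AAAP}.

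We answer both questions affirmatively. Our first main result, Theorem~\ref{thm:main}, says that bounded degree alone suffices for robust learning. This remaining hypothesis cannot be dropped.

Our second main result, Theorem~\ref{thm:quant}, is quantitative. If degrees are at most $d$, then a set $S$ of adversaries determines a set of at most $32dm|S|$ agents. With high probability, any given agent outside this set has error $O(m^{-1/5}(\log m)^{2/5})$ at all times after $m$. Neither the order $m|S|$ nor the exponent $\frac15$ can be improved. For networks of polynomial growth, the theorem also lowers the radius of influence of the adversaries from the order $m^{1.00001}$ obtained in \cite{AAAP} to $O(\sqrt m\log m)$, which is optimal up to the logarithm.

These results follow from two general statements about integer-valued functions on graphs. We state them in Section~\ref{sec:framework} and prove them in Appendices~\ref{app:barrier} and~\ref{app:shadow}. Section~\ref{sec:fit} deduces the main results, and Section~\ref{sec:async} treats asynchronous updating.

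\subsection{Related literature}

The closest work is \cite{AAAP}, and we know of no later weakening of its growth assumption. We take from it the model and the plan of splitting time into two stages, in the first of which the dynamics is compared with standard DeGroot dynamics. For the second stage, \cite{AAAP} uses a weighted energy that comes from the study of majority dynamics \cite{GH,TT}. The weights decay slowly and must be summable, which is the source of the growth assumption. Our second stage is different.

Elboim, Peres and Peretz \cite{EPP} proved learning for asynchronous DeGroot dynamics on graphs of bounded degree, without rounding and without adversaries. We need a moment bound for their process. Its proof builds on their observations that the total opinion is a martingale and that the energy satisfies a differential inequality.

The barriers that we construct are analogues of the stabilizing functions in the least action principle for abelian sandpiles \cite{FLP}, and our bound on their support is in the spirit of volume bounds for sandpiles \cite{LP}. Bou-Rabee, Peres and Sava-Huss \cite{BPS} study divisible sandpiles with i.i.d.\ masses on graphs of bounded degree, through a random walk representation. Our problem is integer-valued and its sources are dependent, and we use a counting argument instead. We count objects by showing that each carries a large share of a bounded total weight. This idea is familiar from the counting of cuts \cite{Karger,EST}.

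\section{Model and Preliminaries}\label{sec:model}

The agents are the vertices of a connected graph $G=(V,E)$, finite or countably infinite, whose degrees $d_i$ are at most $d$, where $d\ge2$. We condition on the state of the world $\mu$ and, as in \cite{AAAP}, normalize all opinions to lie in $[0,1]$. The signals $(f(i))_{i\in V}$ are independent, take values in $[0,1]$ and have mean $\mu$. They need not be identically distributed. The opinion of agent $i$ at time $t$ is $A_{i,t}$.

An \emph{adversarial} agent chooses her opinions in $[0,1]$ arbitrarily. Adversaries may coordinate, and they may know all the signals. An adversary whose opinion is constant is \emph{stubborn}. The other agents are \emph{regular}.

\begin{definition}[\cite{AAAP}]
Let $m\ge2$ be an integer. In \emph{$\frac1m$-DeGroot dynamics}, a regular agent $i$ starts from $A_{i,0}=f(i)$ and updates at times $1,2,\ldots$. To update, she rounds the observed opinions of her neighbors to $\frac1m\mathbb Z$, averages them, and rounds the average to $\frac1m\mathbb Z$. Rounding is to the nearest point, and a tie goes toward her current opinion.
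\end{definition}

Our positive results allow \emph{distorted monitoring}: an observed opinion may differ from the true one by any amount smaller than $\frac1{2m}$. The model is invariant under the reflection $A\mapsto1-A$, so it will suffice to bound opinions from above.

Let $P$ be the transition matrix of simple random walk on $G$. The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line. We use the standard estimate
\begin{equation}\label{eq:heat}
P^n(x,y)\le C\left((n+1)^{-1/2}+|V|^{-1}\right)\qquad(x,y\in V,\ n\ge0).
\end{equation}
It follows from \cite[Lemma 3.4]{Lyons} applied to the two-step walk; see also \cite[Section 3]{EPP}.

\subsection{Two properties of the updating rule}

Put $a_t(i):=\lceil mA_{i,t}\rceil$, and write $a_{t-}$ for the profile just before time $t$. A \emph{barrier} is a function $h\colon V\to\mathbb Z$ such that $Ph\le h+\frac12$ everywhere and $h\ge m$ at every adversary.

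\begin{lemma}\label{lem:rule}
\begin{enumerate}[(i)]
\item If a regular agent $i$ updates at time $t$, then $a_t(i)\le Pa_{t-}(i)+\frac12$.
\item If $h$ is a barrier and $a_T\le h$, then $a_t\le h$ for all $t\ge T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Measure opinions in units of $\frac1m$. The observed opinion of a neighbor $j$ is less than $a_{t-}(j)+\frac12$, so it is rounded to at most $a_{t-}(j)$. The average that $i$ computes is therefore at most $Pa_{t-}(i)$, which gives (i).

If $a_{t-}\le h$ at $i$ and at her neighbors, this average is at most $h(i)+\frac12$. It is rounded to at most $h(i)$, because a tie between $h(i)$ and $h(i)+1$ goes toward her current opinion. Induction on the updates gives (ii).
\end{proof}

\section{Main Results}\label{sec:results}

We use the notion of learning from \cite{AAAP}.

\begin{definition}
Agent $i$ satisfies \emph{$(\delta,\rho)$-learning} if
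\[
\Pr\Big(\limsup_{t\to\infty}|A_{i,t}-\mu|\le\delta\Big)\ge1-\rho.
\]
\end{definition}

\begin{theorem}\label{thm:main}
For every $d$ and $\delta,\rho>0$ there is $m_0$ such that the following holds for all $m\ge m_0$. Under $\frac1m$-DeGroot dynamics with $k$ adversaries on any connected graph of degree at most $d$, all but at most $\max\{\sqrt m,\,32dmk\}$ agents satisfy $(\delta,\rho)$-learning.
\end{theorem}

The bound is uniform over graphs. Hence both main theorems of \cite{AAAP}, for a single infinite graph and for a family of graphs, hold with no growth assumption. Our second result is more precise, and it allows infinitely many adversaries.

\begin{theorem}\label{thm:quant}
Let $G$ be a connected graph of degree at most $d$, let $2\le m\le|V|^2$, and let $S\subset V$. There is a set $X\supset S$, depending only on $G,d,m,S$, with the following properties.
\begin{enumerate}[(i)]
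\item $|X|\le32dm|S|$.
\item Every $i\in X$ satisfies $\sum_{j\in S}\exp\big(-c\,\dis(i,j)/\sqrt m\big)\ge c/m^2$.
\item Suppose that the set of adversaries is $S\cup S'$, where $S'$ contains each agent independently with probability $p\ge0$. Then for all $i\notin X$ and $\delta\in(0,1]$,
\[
\Pr\Big(\sup_{t\ge\delta m}|A_{i,t}-\mu|>\delta\Big)\le m^C\Big(\exp\big(-c\,\delta^{5/2}\sqrt m\big)+p\Big).
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows by taking $p=0$ and $m$ large. The term $\sqrt m$ accounts for graphs with $|V|^2<m$.

Part (ii) bounds the radius of influence. In any graph, it places $X$ within distance $C\sqrt m\log(m|S|)$ of a finite set $S$. If $G$ is \emph{majorized} by $g$, meaning that every ball of radius $r$ has at most $g(r)$ vertices, then the dependence on $S$ can be removed.

\begin{corollary}\label{cor:radius}
Suppose that $G$ is majorized by $g$, where $\frac1r\log g(r)\to0$. Then $X$ lies within distance $R=R(g,d,m)$ of $S$. If $g$ is a polynomial, then $R=O(\sqrt m\log m)$.
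\end{corollary}

\begin{proof}
Choose $R$ so that $\sum_{r>R}g(r)e^{-cr/\sqrt m}<c/m^2$, and apply (ii).
\end{proof}

The next proposition, proved in Appendix~\ref{app:examples}, shows in what sense these results are sharp.

\begin{proposition}\label{prop:sharp}
Let the signals be uniform on $\{0,1\}$, so that $\mu=\frac12$, and let monitoring be undistorted. The stubborn agents below hold opinion $1$.
\begin{enumerate}[(i)]
\item On $\mathbb Z$ with no adversaries, if $Cm^{-1/5}\le\delta\le\frac1{16}$, then
\[
\Pr\big(A_{0,t}>\mu+\delta\text{ for all }t\ge\delta m\big)\ge\exp\big(-C\delta^{5/2}\sqrt m\big).
\]
\item For all $m\ge8$ and $k\ge1$, there is an infinite graph of degree at most $3$ on which $k$ stubborn agents drive at least $mk/8$ regular agents to opinions that are eventually at least $\frac34$.
\item On $\mathbb Z$, one stubborn agent does the same to all agents within distance $\sqrt m/6$.
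\item On the $3$-regular tree, a sphere of stubborn agents of any radius drives its center to opinion $1$. Thus Corollary~\ref{cor:radius} needs a growth assumption.
\item There is a locally finite graph of unbounded degree on which, for every $m$ and with no adversaries, infinitely many agents have error $\frac12$ at all even times.
\end{enumerate}
\end{proposition}

\section{Outline of the Technical Contribution}

The proof in \cite{AAAP} first shows that opinions converge along even and odd times, and then bounds their total variation. For general graphs of bounded degree, such convergence is the subject of a conjecture of Benjamini et al.\ \cite{BCOTT} already for majority dynamics. We avoid the question by trapping the opinions under a barrier. There are three steps.

\begin{enumerate}[Step 1.]
\item Build a barrier that covers the adversaries and vanishes outside a small set.
\item Compare the dynamics with standard DeGroot dynamics for about $\delta m$ periods. At that time, opinions exceed the first barrier by at most $\mu+\delta$, except on a random set $B$ to which each agent is very unlikely to belong.
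\item Raise the barrier so that it covers $B$ as well, and show that this is unlikely to change its value at a given agent.
\end{enumerate}

\subsection{Containment}

We obtain barriers by minimizing, over integer-valued functions, the energy plus a small charge for height. The charge keeps the support small. By integrality, a charge below $1$ does not spoil the inequality $Ph\le h+\frac12$. We spend this allowance in three installments of $\frac14$: on $S$, on $S'$ and on $B$.

\subsection{Approximate learning}

Each connected component $U$ of the set on which the barrier is raised in Step~3 satisfies $|U|\le32dm|U\cap B|$. This is too weak for a union bound. There may be exponentially many connected sets of size $n$ through a given agent, and the inequality forces only about $n/m$ of their members to lie in $B$.

We therefore prove the same inequality for a large class of weights, including small powers of the resolvent of the graph. The weighted inequalities force the points of $U\cap B$ to be well linked to each other by random walks. It follows that there are only $m^{Ck}$ possibilities for a set of $k$ representatives of $U\cap B$, whatever the growth of the graph. We choose the representatives so that the events that they lie in $B$ are nearly independent. A union bound then succeeds.

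\section{General Framework}\label{sec:framework}

The statements in this section concern only the graph. The updating rule will enter through Lemma~\ref{lem:rule} alone.

\subsection{List of notations}

\begin{itemize}
\item The Laplacian is $\Delta v(x):=\sum_{y\sim x}(v(y)-v(x))$. The energy is $\En(v):=\sum_{xy\in E}(v(x)-v(y))^2$, with each edge counted once.
\item $\partial H$ is the set of edges with exactly one endpoint in $H\subset V$.
\item $\theta:=\frac1{32m}$ and $\eta:=\frac\theta{d+1}$. The number $\alpha\in(0,1)$ is defined by $(d+1)^\alpha=1+\frac1{32d}$.
\item $\Pi:=I+\Delta/d$ and $r:=\frac d{d+\theta}$. The \emph{resolvent} is
\[
K:=(1-r)\sum_{n\ge0}r^n\Pi^n.
\]
It is symmetric and stochastic, and its entries are positive. It satisfies $(\theta I-\Delta)K=\theta I$ and $K(x,x)\ge1-r\ge\eta$.
\end{itemize}

\subsection{Generalized results}

\begin{definition}
A function $v\colon V\to\mathbb Z$ is \emph{$\lambda$-stable} if
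\[
2\sum_{x\in H}\Delta v(x)\le|\partial H|+\lambda|H|\qquad\text{for every finite }H\subset V.
\]
\end{definition}

The zero function is $0$-stable. If $v$ is $\lambda$-stable with $\lambda<1$, then taking $H=\{x\}$ and using integrality gives $2\Delta v(x)\le d_x$. That is,
\begin{equation}\label{eq:stable}
Pv\le v+\tfrac12.
\end{equation}

\begin{definition}
A weight $W\colon V\to(0,\infty)$ is \emph{admissible} if $\Delta W\le\theta W$ and
\[
|W(x)-W(y)|\le\frac{W(x)+W(y)}{32d}\qquad\text{for all }xy\in E.
\]
The \emph{shadow} $\Sh(B)$ of $B\subset V$ is the union of all finite connected sets $U$ such that
\begin{equation}\label{eq:shadow}
\sum_{x\in U}W(x)\le32dm\sum_{x\in U\cap B}W(x)\qquad\text{for every admissible }W.
\end{equation}
\end{definition}

Constant weights are admissible. The resolvent supplies the other weights that we need.

\begin{lemma}\label{lem:weights}
Let $w=Kg$, where $g\ge0$ is bounded and not identically zero. Then $w(y)\le(d+1)w(x)$ for all $xy\in E$, and $w^\alpha$ is admissible.
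\end{lemma}

\begin{proof}
We have $w>0$ and $\Delta w\le\theta w$. Hence $\sum_{y\sim x}w(y)\le(d+1)w(x)$, which gives the first claim. It also shows that $w^\alpha$ changes by a factor of at most $1+\frac1{32d}$ along an edge. By concavity, $\Delta(w^\alpha)\le\alpha w^{\alpha-1}\Delta w\le\theta w^\alpha$.
\end{proof}

The first general theorem is deterministic. It says that a stable function can be raised over any set without changing it outside the shadow of that set.

\begin{theorem}\label{thm:barrier}
Let $\lambda\in\{0,\frac14,\frac12\}$, let $v$ be $\lambda$-stable, and let $B\subset V$. There is $z\colon V\to\{0,\ldots,m\}$ such that $z=m$ on $B$, the function $v+z$ is $(\lambda+\frac14)$-stable, and
\[
\{z>0\}\subset\Sh(B),\qquad|\{z>0\}|\le32dm|B|.
\]
\end{theorem}

The second says that a given vertex is unlikely to be in the shadow of a rare random set. It allows dependence of the following kind.

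\begin{definition}
Let $(\omega_x)_{x\in V}$ be independent random elements. For each walk $\gamma=(\gamma_0,\ldots,\gamma_N)$, let $\Phi_\gamma\in[0,1]$ be a function of $\omega_{\gamma_0},\ldots,\omega_{\gamma_N}$. With $\omega$ fixed, let $F(x)$ be the mean of $\Phi_\gamma$ over a simple random walk $\gamma$ from $x$. We call the random function $F$ an \emph{$N$-step average}.
\end{definition}

\begin{theorem}\label{thm:shadow}
Let $o\in V$.
\begin{enumerate}[(i)]
\item If $B$ contains each vertex independently with probability $p$, then $\Pr(o\in\Sh(B))\le m^Cp$.
\item Let $N,s\ge1$ and $\varepsilon\in(0,1]$. Let $F$ be an $N$-step average with $\Pr(F(x)>\mu+\varepsilon)\le e^{-s}$ for all $x$. Then $B=\{F>\mu+7\varepsilon\}$ satisfies
\[
\Pr(o\in\Sh(B))\le(mNs/\varepsilon)^Ce^{-s/2}.
\]
\end{enumerate}
\end{theorem}

\section{Main Results Fit into General Framework}\label{sec:fit}

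We write the argument so that it also applies when the agents have independent random update times, as in Section~\ref{sec:async}. Adversaries are assigned signals and update times like everyone else, and they ignore them.

For $n\ge0$, define $F_n(x,t)$ as follows. If $x$ has no update time in $(0,t]$, put $F_n(x,t):=f(x)$. Otherwise let $u$ be the last such time, and put
\[
F_0(x,t):=1,\qquad F_n(x,t):=\frac1{d_x}\sum_{y\sim x}F_{n-1}(y,u-)\quad(n\ge1).
\]
Here $u-$ means that $(0,u)$ replaces $(0,u]$. In words, follow a random walk backward in time, taking a step at each update time of the current vertex. Report the signal found at time $0$, or report $1$ if more than $n$ steps are needed. Then $F_n$ is the mean report. Thus $F_N(\cdot,T)$ is an $N$-step average, where $\omega_x$ consists of the signal and the update times of $x$. Under simultaneous updating, $F_N(\cdot,N)=P^Nf$.

\begin{lemma}\label{lem:compare}
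If $v\ge0$ is a barrier, then $a_t(x)\le v(x)+mF_n(x,t)+n+1$ for all $n,x,t$.
\end{lemma}

\begin{proof}
If $x$ is adversarial, then $a_t(x)\le m\le v(x)$. Let $x$ be regular. If she has not updated, then $a_t(x)\le mf(x)+1$. Otherwise let $u$ be her last update time. For $n=0$ the claim follows from $a_t(x)\le m$. For $n\ge1$, Lemma~\ref{lem:rule}(i) and induction on $n$ give
\[
a_t(x)\le Pa_{u-}(x)+\tfrac12\le Pv(x)+mF_n(x,t)+n+\tfrac12,
\]
and $Pv(x)\le v(x)+\frac12$.
\end{proof}

Apply Theorem~\ref{thm:barrier} to the zero function and the set $S$. Let $v_1$ be the resulting $\frac14$-stable function, and define
\[
X:=\{v_1>0\}.
\]

\begin{lemma}\label{lem:reduction}
Let the adversaries be as in Theorem~\ref{thm:quant}(iii). Let $\frac8m\le\delta\le1$, $N=\lfloor\delta m/4\rfloor$, $T>0$ and $1\le s\le m$. Suppose that
\[
\Pr\big(F_N(x,T)>\mu+\tfrac\delta{14}\big)\le e^{-s}\qquad\text{for all }x\in V.
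\]
Then every $i\notin X$ satisfies $\Pr(\sup_{t\ge T}A_{i,t}>\mu+\delta)\le m^C(e^{-s/2}+p)$.
\end{lemma}

\begin{proof}
Let $B:=\{x:F_N(x,T)>\mu+\delta/2\}$. Theorem~\ref{thm:barrier}, applied to $v_1$ and $S'$, gives a $\frac12$-stable function $v_2\ge v_1$. Applied to $v_2$ and $B$, it gives a $\frac34$-stable function $v_3\ge v_2$. Both are barriers by \eqref{eq:stable}, and so is
\[
h:=\lfloor m(\mu+\delta)\rfloor+v_3.
\]
On $B$ we have $a_T\le m\le h$. Off $B$, Lemma~\ref{lem:compare} shows that the integer $a_T-v_2$ is at most $m(\mu+\delta/2)+N+1\le m(\mu+\delta)$. Thus $a_T\le h$ everywhere, and Lemma~\ref{lem:rule}(ii) gives $a_t\le h$ for all $t\ge T$.

If $i\notin X\cup\Sh(S')\cup\Sh(B)$, then $v_3(i)=0$, so $A_{i,t}\le\mu+\delta$ for all $t\ge T$. Now apply Theorem~\ref{thm:shadow} with $\varepsilon=\delta/14$, noting that $N$, $s$ and $1/\varepsilon$ are at most $2m$.
\end{proof}

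\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Part (i) is contained in Theorem~\ref{thm:barrier}.

For (ii) we use the Carne--Varopoulos bound \cite{Carne}, which states that $\Pi^n(i,j)\le2\exp(-\dis(i,j)^2/(2n))$ for $n\ge1$. Since $r^{n/2}\le e^{-\eta n/2}$, it gives $r^{n/2}\Pi^n(i,j)\le2e^{-\sqrt\eta\,\dis(i,j)}$, and this also holds for $n=0$. As $(1-r)\sum_nr^{n/2}\le2$, we obtain
\[
K(i,j)\le4e^{-\sqrt\eta\,\dis(i,j)}.
\]
If $i\in X$, then $i\in\Sh(S)$. Inequality \eqref{eq:shadow} with $W=K(i,\cdot)^\alpha$ gives $\eta^\alpha\le32dm\sum_{j\in S}K(i,j)^\alpha$, and (ii) follows.

For (iii), put $s=c_0\delta^{5/2}\sqrt m$, where $c_0=c_0(d)\le\frac13$ is small. We may assume that $s\ge1$, since otherwise the bound is trivial. Then $\delta m\ge8$. Take $T=N=\lfloor\delta m/4\rfloor$. By \eqref{eq:heat}, $\sum_yP^N(x,y)^2\le C(\delta m)^{-1/2}$. Hoeffding's inequality therefore gives $\Pr(P^Nf(x)>\mu+\delta/14)\le e^{-s}$ if $c_0$ is small enough. Lemma~\ref{lem:reduction} bounds the upward error, and reflection bounds the downward error.
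\end{proof}

\section{Asynchronous $\frac1m$-DeGroot Dynamics}\label{sec:async}

Now let each agent update at the rings of her own Poisson clock of rate $1$. The clocks are independent of each other and of the signals, and all opinions are right-continuous step functions of time. Since degrees are bounded, each opinion almost surely depends on finitely many earlier updates. The process is therefore well defined, and the induction in Lemma~\ref{lem:rule} remains valid.

\begin{theorem}\label{thm:async}
Let $G,m,S,X$ and the adversaries be as in Theorem~\ref{thm:quant}, and let updating be asynchronous. For every $\kappa\in(0,\frac15)$ and $q\ge1$, if $m\ge m_0(d,\kappa,q)$, then every $i\notin X$ satisfies
\[
\Pr\Big(\sup_{t\ge m}|A_{i,t}-\mu|>m^{-1/5+\kappa}\Big)\le m^{-q}+m^Cp.
\]
In particular, Theorem~\ref{thm:main} holds for asynchronous updating.
\end{theorem}

Let $D_t$ be the asynchronous DeGroot dynamics with the same signals and clocks, with no rounding and no adversaries. The following bound is proved in Appendix~\ref{app:moments}.

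\begin{lemma}\label{lem:moments}
For every integer $k\ge1$ there is $C_k=C_k(d)$ such that
\[
\E|D_T(x)-\mu|^{2k}\le C_k\big(T^{-1/2}\log T\big)^k\qquad(x\in V,\ 2\le T\le|V|^2).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:async}]
Let $\delta=m^{-1/5+\kappa}$, $N=\lfloor\delta m/4\rfloor$ and $T=N/e^2$. Let $\pi(x)$ be the probability, given the clocks, that the backward walk from $(x,T)$ needs more than $N$ steps. Then $F_N(x,T)\le D_T(x)+\pi(x)$. Unconditionally the number of steps is Poisson with mean $T$, so $\E\pi(x)\le T^N/N!\le e^{-N}$. Since $\delta^2\sqrt T\ge cm^{5\kappa/2}$, Markov's inequality and Lemma~\ref{lem:moments} give, for every $k$,
\[
\Pr\big(F_N(x,T)>\mu+\tfrac\delta{14}\big)\le C_k\big(m^{-5\kappa/2}\log m\big)^k+\tfrac{28}\delta e^{-N}.
\]
Hence for any fixed $q'$ and all large $m$, Lemma~\ref{lem:reduction} applies with $s=q'\log m$. Take $q'$ large, and use reflection for the downward error.
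\end{proof}

\section{Discussion}

In a slowly growing network, rounding limits the distance that a false opinion can travel. Proposition~\ref{prop:sharp}(iv) shows that in a tree, enough adversaries can act at any distance. The property that holds in all networks of bounded degree is a bound on the number of agents they mislead. Each agent ignores a small disagreement with her neighbors, and so absorbs a fixed share of the pressure exerted by an adversary. That pressure is used up after $O(m)$ agents.

This quantifies the tradeoff in the choice of $m$. In a society of $n$ agents with $k\ge1$ adversaries, any choice with $m\to\infty$ and $mk/n\to0$ makes the error vanish in probability for all but a vanishing fraction of the agents. Thus any $o(n)$ adversaries can be tolerated, wherever they are placed.

Several questions remain. We bound opinions at all late times, but we do not prove that they converge. Our upper and lower bounds on the accuracy differ by a factor of $(\log m)^{2/5}$. We have not determined the best exponent in the tolerated density $m^{-C}$ of random adversaries. Finally, we do not treat the question from \cite{AAAP} about agents who use different grids.

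\appendix

\section{Proof of Theorem~\ref{thm:barrier}}\label{app:barrier}

It suffices to treat finite $B$. Indeed, for infinite $B$, take finite sets $B_n\uparrow B$ with corresponding functions $z_n$, and let $z$ be a pointwise limit along a subsequence. Each stability inequality involves finitely many values, so it passes to the limit. If $z(x)>0$, then $x\in\Sh(B_n)\subset\Sh(B)$ for some $n$. The bound on cardinality is vacuous in this case.

\subsection{The minimizer}

For finitely supported $z\colon V\to\mathbb Z_{\ge0}$, put
\[
\Psi(z):=\En(z)+\sum_xz(x)\big(\lambda+\tfrac14-2\Delta v(x)\big).
\]
Since $z$ is integer-valued, $\En(z)\ge\sum_{xy\in E}|z(x)-z(y)|=\sum_{n\ge1}|\partial\{z\ge n\}|$. Applying the stability of $v$ to each set $\{z\ge n\}$ gives
\begin{equation}\label{eq:coercive}
\Psi(z)\ge\tfrac14\sum_xz(x).
\end{equation}
Thus $4\Psi$ takes nonnegative integer values, and $\Psi$ has a minimizer $z$ subject to $z\ge m$ on $B$.

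Write $z=\min\{z,m\}+(z-m)_+$. The increments of the two summands along an edge never have opposite signs, so $\Psi(z)\ge\Psi(\min\{z,m\})+\Psi((z-m)_+)$. Minimality and \eqref{eq:coercive} force $z\le m$.

For finite $H$, summation by parts gives
\[
\Psi(z\pm\one_H)-\Psi(z)=|\partial H|\pm\Big((\lambda+\tfrac14)|H|-2\sum_H\Delta(v+z)\Big).
\]
With the plus sign this is nonnegative, so $v+z$ is $(\lambda+\frac14)$-stable. With the minus sign it is nonnegative whenever $H\subset\{z>0\}\setminus B$. For such $H$, the stability of $v$ then yields $\sum_H\Delta z+|\partial H|\ge|H|/8$.

Adding a vertex of $B$ to $H$ lowers the left side of the last inequality by at most $dm+d$, and raises its right side by $\frac18$. Since $dm+d+\frac18\le2dm$,
\begin{equation}\label{eq:sets}
\sum_H\Delta z+|\partial H|\ge\tfrac18|H|-2dm|H\cap B|\qquad\text{for all }H\subset\{z>0\}.
\end{equation}

\subsection{The weighted inequality}

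Let $U$ be a connected component of $\{z>0\}$, and let $W$ be admissible. For $x\in U$, let $b(x)$ be the number of neighbors of $x$ outside $U$. Apply \eqref{eq:sets} to $H=\{x\in U:W(x)>u\}$ and integrate over $u>0$:
\begin{equation}\label{eq:integrated}
\sum_UW\cdot(\Delta z+b)+\sum_{\substack{xy\in E\\x,y\in U}}|W(x)-W(y)|\ge\frac18\sum_UW-2dm\sum_{U\cap B}W.
\end{equation}
By admissibility, the second sum on the left is at most $\frac1{32}\sum_UW$.

For the first sum, let $\zeta:=(z-1)\one_U$, so that $0\le\zeta\le m$. Since $z$ vanishes at the outer neighbors of $U$, we have $\Delta\zeta=\Delta z+b$ on $U$. Off $U$ we have $\Delta\zeta\ge0$. Hence
\[
\sum_UW\cdot(\Delta z+b)\le\sum_VW\Delta\zeta=\sum_U\zeta\,\Delta W\le m\theta\sum_UW=\frac1{32}\sum_UW.
\]
Substituting both bounds in \eqref{eq:integrated} gives \eqref{eq:shadow}, so $U\subset\Sh(B)$. Taking $W\equiv1$ and summing over the components gives $|\{z>0\}|\le32dm|B|$. \qed

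\section{Proof of Theorem~\ref{thm:shadow}}\label{app:shadow}

\subsection{Counting witnesses}

Let $Q\colon V\times V\to[0,\infty)$ be symmetric, with $Q(x,x)\ge1$ and $\sum_yQ(x,y)\le L$ for all $x$. A finite nonempty set $Z$ is a \emph{witness} for $o$ if there is a finite connected set $U\supset Z\cup\{o\}$ such that
\begin{equation}\label{eq:witness}
\sum_{x\in U}W(x)\le32dm\sum_{x\in V}W(x)\,Q\one_Z(x)\qquad\text{for every admissible }W.
\end{equation}

\begin{lemma}\label{lem:count}
There are at most $(mL)^{Ck}$ witnesses of size $k$ for $o$.
\end{lemma}

\begin{proof}
Adding $o$ to a witness gives a witness. It is therefore enough to count witnesses $Z\ni o$ of size $k\ge2$. Let $\Gamma:=QK^2Q$. This matrix is symmetric, and its row sums are at most $L^2$. Define
\[
\tau(Z):=\sum_{\mathcal T}\prod_{xy\in\mathcal T}\Gamma(x,y),
\]
where $\mathcal T$ runs over the spanning trees of the complete graph on $Z$. There are $k^{k-2}$ trees on $\{1,\ldots,k\}$. For each of them, the sum of the product of $\Gamma$ along its edges, over all maps into $V$ that send $1$ to $o$, is at most $L^{2(k-1)}$. Each pair $(Z,\mathcal T)$ has $(k-1)!$ labelings in which $o$ gets the label $1$. Thus
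\begin{equation}\label{eq:total}
\sum_{Z\ni o,\ |Z|=k}\tau(Z)\le\frac{k^{k-2}L^{2(k-1)}}{(k-1)!}\le(eL^2)^k.
\end{equation}
It remains to prove that $\tau(Z)\ge(mL)^{-Ck}$ for each witness $Z$. Fix $Z$ and its set $U$, and put $w:=KQ\one_Z$.

\medskip\noindent\emph{Step 1: $w$ is not small on a large part of $U$.}
Let $Y\subset U$ with $1\le|Y|\le k$. By Lemma~\ref{lem:weights}, the weight $(K\one_Y)^\alpha$ is admissible, and it is at least $\eta^\alpha$ on $Y$. Apply \eqref{eq:witness}, and then H\"older's inequality with respect to the measure $Q\one_Z$, whose mass is at most $Lk$. Since $K$ is symmetric, we get
\[
|Y|\eta^\alpha\le32dm\Big(\sum_Yw\Big)^\alpha(Lk)^{1-\alpha}.
\]
As $|Y|\le Lk$, it follows that
\begin{equation}\label{eq:average}
\frac1{|Y|}\sum_Yw\ge\eta\left(\frac{|Y|}{32dmLk}\right)^{1/\alpha}.
\end{equation}

\noindent\emph{Step 2: every partition of $Z$ is crossed by a large weight.}
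Partition $Z$ into nonempty blocks $Z_1,\ldots,Z_j$, where $j\ge2$. Put $w_a:=KQ\one_{Z_a}$ and
\[
\chi_a:=\sum_{x\in Z_a}\ \sum_{x'\in Z\setminus Z_a}\Gamma(x,x')=\sum_{y\in V}w_a(y)\,(w-w_a)(y).
\]
For each $a$, pick $x\in Z_a$ and $x'\in Z\setminus Z_a$. Then $w_a(x)\ge\eta$ and $(w-w_a)(x')\ge\eta$. There are two cases.

In the first case, $w_a(x)\le w(x)/2$ or $w_a(x')>w(x')/2$. Then the term $y=x$ or the term $y=x'$, respectively, shows that $\chi_a\ge\eta^2$.

In the second case, $w_a>w/2$ holds at $x$ and fails at $x'$. Since $U$ is connected, it contains adjacent vertices $y_a$ and $y'$ such that this inequality holds at $y_a$ and fails at $y'$. By Lemma~\ref{lem:weights},
\[
(w-w_a)(y_a)\ge\frac{(w-w_a)(y')}{d+1}\ge\frac{w(y')}{2(d+1)}\ge\frac{w(y_a)}{2(d+1)^2}.
\]
Thus $\chi_a\ge w(y_a)^2/(4(d+1)^2)$. The vertices $y_a$ are distinct, because at most one block contributes more than half of $w$ at a given vertex.

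If at least $j/2$ blocks fall in the first case, then $\sum_a\chi_a\ge j\eta^2/2$. Otherwise the vertices $y_a$ form a set $Y$ with $j/2\le|Y|\le k$, and we apply Cauchy--Schwarz and \eqref{eq:average}. Either way, the total weight of unordered pairs in different blocks is
\begin{equation}\label{eq:cross}
\frac12\sum_a\chi_a\ge\frac{j\eta^2}{16(d+1)^2}\left(\frac j{64dmLk}\right)^{2/\alpha}\ge(mL)^{-C}\,j\left(\frac jk\right)^{2/\alpha}.
\end{equation}

\noindent\emph{Step 3: building the trees.}
Start from the partition of $Z$ into singletons. Repeatedly choose a pair in different blocks and merge those blocks. This produces every spanning tree once in each of its $(k-1)!$ edge orders. The bound \eqref{eq:cross} holds at each stage, whatever the earlier choices were. Hence
\[
(k-1)!\,\tau(Z)\ge\prod_{j=2}^k(mL)^{-C}j\left(\frac jk\right)^{2/\alpha}\ge k!\,(mL)^{-Ck}e^{-2k/\alpha},
\]
where we used $k!\ge(k/e)^k$. Since $\alpha$ depends only on $d$, this and \eqref{eq:total} prove the lemma.
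\end{proof}

We will twice use the following observation: a probability that is at most $\sum_{k\ge1}u^k$ is at most $2u$.

\subsection{Independent sites}

Take $Q=I$ and $L=1$. If $U\ni o$ satisfies \eqref{eq:shadow}, then $U\cap B$ is nonempty and is a witness for $o$. By Lemma~\ref{lem:count}, $\Pr(o\in\Sh(B))\le\sum_{k\ge1}(m^Cp)^k$. This proves part (i).

\subsection{Averages over walks}

Let $J(x,y)$ be the probability that independent $N$-step simple random walks from $x$ and $y$ have a vertex in common. Then $J$ is symmetric and $J(x,x)=1$. Reversibility gives $\sum_yP^b(y,z)\le d$, so
\[
\sum_yJ(x,y)\le\sum_{a,b=0}^N\sum_{y,z}P^a(x,z)P^b(y,z)\le d(N+1)^2.
\]
Put
\[
n:=\lceil s/\varepsilon^2\rceil,\qquad\Lambda:=e^2n/\varepsilon,\qquad Q:=\Lambda J,\qquad L:=\Lambda d(N+1)^2.
\]
Call a finite set $Z$ \emph{sparse} if the sum of $Q(x,y)$ over unordered pairs of distinct elements of $Z$ is at most $|Z|$.

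\begin{lemma}\label{lem:sparse}
If $Z$ is sparse and $|Z|=k\ge1$, then $\Pr(Z\subset B)\le(8e^{-s/2})^k$.
\end{lemma}

\begin{proof}
Sample $n$ random walks of $N$ steps from each $x\in Z$, independently of each other and of $\omega$. Let $\widehat F(x)$ be the mean of $\Phi_\gamma$ over the walks from $x$. Given $\omega$, these means are independent. By Hoeffding's inequality, each of them deviates from $F(x)$ by at least $\varepsilon$ in a given direction with probability at most $e^{-2s}\le\frac12$. Therefore
\begin{gather}
\Pr(Z\subset B)\le2^k\Pr\big(\widehat F>\mu+6\varepsilon\text{ on }Z\big),\label{eq:sample}\\
\Pr\big(\widehat F(x)>\mu+2\varepsilon\big)\le2e^{-s}<1.\label{eq:one}
\end{gather}

A \emph{conflict} is a pair of sampled walks that have different starting points and a vertex in common. Since $Z$ is sparse, the expected number of conflicts is at most $n^2k/\Lambda=\varepsilon nk/e^2$. By a fixed rule depending only on the walks, choose a maximal family of conflicts in which no walk appears twice. Disjoint pairs of walks conflict independently. So with $j=\lceil\varepsilon nk\rceil$, the family has at least $j$ members with probability at most
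\[
\frac{(\varepsilon nk/e^2)^j}{j!}\le e^{-j}\le e^{-sk}.
\]

Discard all walks that appear in the family. Let $\widetilde F(x)\le\widehat F(x)$ be obtained by replacing their terms by zero. By maximality, the remaining walks from different starting points visit disjoint sets. Given the walks, the variables $\widetilde F(x)$ are therefore independent. For fixed $Z'\subset Z$, it follows that
\[
\Pr\big(\widetilde F>\mu+2\varepsilon\text{ on }Z'\mid\text{walks}\big)\le\prod_{x\in Z'}\Pr\big(\widehat F(x)>\mu+2\varepsilon\mid\text{walks from }x\big).
\]
The factors on the right are independent. By \eqref{eq:one}, the expectation of their product is at most $(2e^{-s})^{|Z'|}$.

If the family has fewer than $j$ members, then fewer than $2\varepsilon nk$ walks are discarded. In that case at least $k/2$ vertices of $Z$ lose at most $4\varepsilon n$ walks each, and $\widetilde F\ge\widehat F-4\varepsilon$ at those vertices. A union bound over $Z'$ and \eqref{eq:sample} now give
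\[
\Pr(Z\subset B)\le2^k\Big(e^{-sk}+2^k(2e^{-s})^{k/2}\Big)\le(8e^{-s/2})^k.\qedhere
\]
\end{proof}

To finish, suppose that $U\ni o$ satisfies \eqref{eq:shadow}. Start with $Z=\emptyset$ and go through $U\cap B$ in any order, adding $x$ to the current set $Z$ if $Q\one_Z(x)<1$. The final set $Z\subset U\cap B$ is sparse, and $Q\one_Z\ge1$ on $U\cap B$. Hence it is a witness for $o$. By Lemmas~\ref{lem:count} and~\ref{lem:sparse},
\[
\Pr(o\in\Sh(B))\le\sum_{k\ge1}\big(8(mL)^Ce^{-s/2}\big)^k.
\]
Since $L\le CN^2s/\varepsilon^3$, this proves part (ii). \qed

\section{Proof of Lemma~\ref{lem:moments}}\label{app:moments}

We may assume that $G$ is finite. For infinite $G$, the value $D_T(x)$ computed in the ball of radius $R$ about $x$ is almost surely the true value for all large $R$, and bounded convergence applies. Constants $c_k$ and $C_k$ depend only on $k$ and $d$.

\medskip\noindent\emph{Step 1: decay of energy.}
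This step extends an argument of \cite[Section 2]{EPP} to higher moments. Let $\varphi_t$ be asynchronous DeGroot dynamics started from $\one_{\{y\}}$, and put
\[
\En_t:=\En(\varphi_t),\qquad\sigma_t:=\sum_zd_z\varphi_t(z).
\]
An update at $z$ changes $\sigma$ by $\Delta\varphi(z)$ and lowers the energy by $(\Delta\varphi(z))^2/d_z$. Since $\sum_z\Delta\varphi(z)=0$, the process $\sigma_t$ is a martingale. It starts at $d_y$, and its quadratic variation never exceeds $d\,\En_0\le d^2$. The Burkholder--Davis--Gundy inequality gives $\E\sigma_t^k\le C_k$ for all $t$.

Since $0\le\varphi_t\le1$, Cauchy--Schwarz gives
\[
\En_t^2=\Big(\sum_z\varphi_t(z)\Delta\varphi_t(z)\Big)^2\le\sigma_t\sum_z\frac{(\Delta\varphi_t(z))^2}{d_z}.
\]
A drop of size $u$ in $\En_t$ lowers $\En_t^k$ by at least $\En_t^{k-1}u$. With the convention $0/0=0$, and using H\"older's inequality in the second step, we get
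\[
\frac{\mathrm d}{\mathrm dt}\E\En_t^k\le-\E\frac{\En_t^{k+1}}{\sigma_t}\le-\frac{(\E\En_t^k)^{1+1/k}}{(\E\sigma_t^k)^{1/k}}\le-c_k(\E\En_t^k)^{1+1/k}.
\]
Therefore $\E\En_t^k\le C_k(1+t)^{-k}$.

\medskip\noindent\emph{Step 2: late updates are small.}
An update at $z$ is multiplication by $R_z=I+e_ze_z^\top\Delta/d_z$, where $e_z$ is the coordinate vector. Note that $\Delta R_z=R_z^\top\Delta$. Write $D_t=Mf$, where $M$ is the product of the updates up to time $t$, and let $\widetilde M$ be the same product in reverse order. Then $\Delta M=\widetilde M^\top\Delta$, and $\widetilde M$ has the same law as $M$.

Row $y$ of $\Delta M$ therefore has the law of $\Delta\varphi_t$. The entries of $\Delta\varphi_t$ sum to zero, and their squares sum to at most $2d\,\En_t$. Put $\xi_t:=(P-I)D_t$. Hoeffding's inequality, applied given the clocks, and Step~1 yield
\begin{equation}\label{eq:xi}
\E|\xi_t(y)|^{2k}\le C_k\,\E\En_t^k\le C_k(1+t)^{-k}.
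\end{equation}

\noindent\emph{Step 3: interpolation.}
Let $P_t:=e^{t(P-I)}$. Averaging \eqref{eq:heat} over a Poisson number of steps gives
\begin{equation}\label{eq:cont}
\sum_yP_t(x,y)^2\le C(1+t)^{-1/2}\qquad(t\le|V|^2).
\end{equation}
Let $Y_t:=P_{T-t}D_t(x)$ for $t\le T$, so that $Y_T=D_T(x)$. By Hoeffding's inequality and \eqref{eq:cont}, $\E|Y_0-\mu|^{2k}\le C_kT^{-k/2}$.

The difference $Y_T-Y_0$ is the sum over $y$ of the integrals of $H_t(y):=P_{T-t}(x,y)\xi_{t-}(y)$ against the compensated clock of $y$. Kunita's inequality \cite[Theorem 4.4.23]{Applebaum} states that
\[
\E|Y_T-Y_0|^{2k}\le C_k\,\E\Big(\int_0^T\sum_yH_t(y)^2\,\mathrm dt\Big)^k+C_k\,\E\int_0^T\sum_yH_t(y)^{2k}\,\mathrm dt.
\]
Put $\psi(t):=(1+T-t)^{-1/2}(1+t)^{-1}$. By Minkowski's inequality, \eqref{eq:xi} and \eqref{eq:cont}, the right side is at most $C_k(\int_0^T\psi)^k+C_k\int_0^T\psi^k$. Finally, $\int_0^T\psi\le CT^{-1/2}\log T$ and $\psi\le T^{-1/2}$. \qed

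\section{Examples: Proof of Proposition~\ref{prop:sharp}}\label{app:examples}

\noindent\emph{(i)} Put $T=\lfloor\delta m\rfloor$, $R=\lceil\sqrt{\delta m}\,\rceil$ and
\[
h(x):=\lfloor m(\tfrac12+\delta)\rfloor+1-\frac{x(x+1)}2.
\]
Then $h$ is integer-valued and $Ph=h-\frac12$. By the reflected form of Lemma~\ref{lem:rule}(ii), if $mA_{\cdot,T}\ge h$, then $A_{0,t}>\frac12+\delta$ for all $t\ge T$. We have $mA_{\cdot,T}\ge mP^Tf-T/2$ and $\delta m\ge2$. It is therefore enough to bound from below the probability of the event
\[
\Omega:=\Big\{P^Tf(x)\ge\tfrac12+2\delta-\frac{x(x+1)}{2m}\text{ for all }x\in\mathbb Z\Big\}.
\]

Let $\Pr'$ be the law under which the signals in $[-6R,6R]$ have mean $\frac12+4\delta$ and the others are unchanged. Then $\E'P^Tf\ge\frac12$ everywhere. By Chebyshev's inequality for the walk, $\E'P^Tf\ge\frac12+3\delta$ on $[-4R,4R]$. Put $\xi:=P^Tf-\E'P^Tf$. The event $\Omega$ occurs if $\xi\ge-\delta$ on $[-4R,4R]$ and, for every $j\ge4$, $\xi\ge-j^2\delta/4$ on $\{jR<|x|\le(j+1)R\}$.

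We have $\E'\xi(x)^2\le C/R$, and Parseval's identity gives
\[
\E'\big(\xi(x+2)-\xi(x)\big)^2\le C\int_{-\pi}^{\pi}\sin^2u\,\cos^{2T}u\,\mathrm du\le C/R^3.
\]
Telescoping within each parity class and applying Cauchy--Schwarz, we get $\E'\max_I\xi^2\le C/R$ for every interval $I$ of length at most $8R$. By Markov's inequality,
\[
{\Pr}'(\Omega^c)\le\frac C{\delta^2R}\Big(1+\sum_{j\ge4}j^{-4}\Big)\le\frac12,
\]
provided that $\delta m^{1/5}$ is larger than an absolute constant. The relative entropy of $\Pr'$ with respect to $\Pr$ is at most $C\delta^2R$. The entropy inequality gives $\Pr'(\Omega)\log(1/\Pr(\Omega))\le C\delta^2R+\log2$, which proves (i).

\medskip
For (ii)--(iv), note that the updating rule is monotone on profiles with values in the grid. The dynamics therefore dominates the one in which all regular agents start at $0$. The latter increases to a fixed point $h/m$, where $h\colon V\to\{0,\ldots,m\}$ satisfies $\Delta h(x)\le\lfloor d_x/2\rfloor$ at every regular agent. It suffices to bound $h$ from below.

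\medskip\noindent\emph{(ii)} Choose $n$ with $m/8<2^n\le m/4$. Take $k$ complete binary trees of depth $n$, join their roots by edges to distinct vertices of $\mathbb Z$, and make the roots stubborn. In each tree, $h$ has a common value $h_j$ at depth $j$, and $h_0=m$. The differences $g_j=h_j-h_{j+1}$ satisfy $g_{n-1}\le0$ and $g_{j-1}\le2g_j+1$. Hence $g_j\le2^{n-1-j}-1$, and $h\ge m-2^n\ge3m/4$ throughout the trees. The trees contain more than $mk/8$ regular agents.

\medskip\noindent\emph{(iii)} Let the stubborn agent be at $0$, and put $g_j=h(j)-h(j+1)$ for $j\ge0$. Then $g_{j+1}\ge g_j-1$. If $g_j>0$, it follows that $m\ge h(j)-h(j+g_j)\ge g_j^2/2$. So $h(j)\ge m-j\sqrt{2m}\ge3m/4$ for $0\le j\le\sqrt m/6$. The negative side is symmetric.

\medskip\noindent\emph{(iv)} Let $h_j$ be the value of $h$ at distance $j$ from the center. Then $3(h_1-h_0)\le1$, and $2(h_{j+1}-h_j)\le1+h_j-h_{j-1}$ at the other levels inside the sphere. By integrality and induction, $h_{j+1}\le h_j$ up to the sphere. Hence $h_0=m$.

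\medskip\noindent\emph{(v)} Attach $n$ leaves to the $n$th vertex $x_n$ of a half-line. At time $t+1$ these leaves hold the opinion $A_{x_n,t}$. For $n\ge4m$, the average that $x_n$ computes next is within $\frac2{n+2}<\frac1{2m}$ of $A_{x_n,t}$. Thus $A_{x_n,t}=f(x_n)\in\{0,1\}$ for every even $t$. \qed

\end{document}
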